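\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newcommand{\define}{\textbf}
\renewcommand{\setminus}{\smallsetminus}
\renewcommand{\bar}{\overline}
\newcommand{\Ess}{\mathscr{E}\hspace{-.4ex}ss}
\newcommand{\ee}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem~A}
\newtheorem*{thmB}{Theorem~B}
\newtheorem*{thmC}{Theorem~C}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Diagrams and essential sets in type D}
\author{Claude}
\date{Autonomous unpublished manuscript}

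\begin{abstract}
We define the essential set of an even signed permutation by means of its diagram, and prove that it gives an irredundant list of rank conditions for the corresponding Schubert variety or degeneracy locus. This settles the classical type left open by Anderson. Minimal lists of irreducible conditions are not unique in type D; we find all of them, and they are the bases of a matroid. For an irreducible finite Coxeter group, we show that this matroid property is equivalent to modularity of the MacNeille completion of Bruhat order, and that it fails exactly in types E and F.
\end{abstract}

\maketitle

\section*{Introduction}

A Schubert variety of classical type is cut out by conditions on the way two flags meet, and most of these conditions follow from the others. For a permutation, Fulton located the irredundant ones at the southeast corners of the diagram, and called them the \emph{essential set} \cite{fulton}. Anderson extended this to signed permutations, that is, to types B and C \cite{anderson}. He showed that his essential set is the unique minimal list of conditions for $w$, and that it corresponds to the maximal elements below $w$ in the base of Bruhat order. He also asked for the corresponding theory in type D. We supply it here, and we determine how far its structure persists in other finite Coxeter groups.

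There are two obstacles in type D. The Bruhat order is not the one induced by the usual embedding in a symmetric group, so the type A theory cannot be restricted to it. It is also not dissective \cite{ls,gk}, and dissectivity is what makes minimal lists unique.

We begin with the geometry. Let $V$ be a complex vector space with basis $e_{\bar n},\ldots,e_{\bar 1},e_1,\ldots,e_n$ and symmetric form $\langle e_i,e_{\bar\jmath}\rangle=\delta_{ij}$, and let $F_q$ be the span of the $e_j$ with $j>q$. The variety $SO_{2n}/B$ parametrizes isotropic flags $E_0\supset E_1\supset\cdots$, with $\dim E_p=n-p$ and $E_0$ in a fixed family. An even signed permutation $w$ gives the flag in which $E_p$ is spanned by the $e_{w(i)}$ with $i<\bar p$. The orbit of this flag under the stabilizer of $F_\bullet$ is a Schubert cell. Its closure $\Omega_w$ is the union of the cells of all $v\geq w$. On the cell of $w$ we have
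\[
 \dim(E_p\cap F_q)=r, \qquad \dim(E_p\cap F_q^\perp)=r-m+q,
\]
where
\[
 r=\#\{i>p\mid w(i)<\bar q\},\qquad m=\#\{1\leq i\leq p\mid |w(i)|\leq q\}.
\]
In \S\ref{s.def} we single out \emph{upper} and \emph{lower corners} $(p,q)$ of the diagram of $w$. The essential set $\Ess(w)$ consists of all upper corners, and all lower corners apart from two kinds of exception.

\begin{thmA}[Corollary~\ref{c.rank}]
The variety $\Omega_w$ is defined by the conditions
\begin{align*}
 \dim(E_p\cap F_q)&\geq r &&\text{at the lower corners in }\Ess(w),\\
 \dim(E_p\cap F_q^\perp)&\geq r-m+q &&\text{at the upper corners in }\Ess(w).
\end{align*}
At an upper corner with $m=0$, the second locus has two components, and one takes the component containing $\Omega_w$. None of the conditions can be omitted.
\end{thmA}

A finer question is to write $\Omega_w$ as an intersection of Schubert varieties which cannot be decomposed further. The \emph{base} of a finite Coxeter group is the set of elements which are not suprema of strictly smaller elements \cite{ls}. By a \emph{minimal list} for $w$ we mean a subset of the base which has supremum $w$ and is minimal with this property. Ko, Mazorchuk, and Mr\dj en observed that one element of type $\mathrm D_4$ has three minimal lists, namely the pairs in a set of three elements \cite[\S3]{kmm}. Nothing more complicated happens in higher rank.

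\begin{thmB}[Theorem~\ref{t.main}]
In type D, the essential corners of $w$ determine explicit disjoint blocks of base elements, each with at most three members. The minimal lists for $w$ are obtained by choosing, independently from each block, a prescribed number of members. In particular, they all have the same size.
\end{thmB}

Every member of a block is maximal among the base elements below $w$. The converse holds in types A and B but not in type D, and Theorem~\ref{t.max} lists the extra maximal elements. We also answer, for type D, a question about descents raised in \cite{kmm} (Corollary~\ref{c.descents}), and we compute the poset-theoretic essential set of Reiner, Woo, and Yong \cite{rwy} (Proposition~\ref{p.rwy}).

Theorem~B says that the minimal lists are the bases of a matroid. One might hope for this in every type, but it is false.

\begin{thmC}[Theorem~\ref{t.types}]
For an irreducible finite Coxeter group $W$, the following are equivalent:
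\begin{enumerate}
\item for every $w\in W$, the minimal lists for $w$ are the bases of a matroid;
\item the MacNeille completion of Bruhat order on $W$ is a modular lattice;
\item $W$ is not of type $\mathrm E_6$, $\mathrm E_7$, $\mathrm E_8$, or $\mathrm F_4$.
\end{enumerate}
In type E, some element has minimal lists of sizes two and three.
\end{thmC}

The base was found in all types by Geck and Kim \cite{gk}, following Lascoux and Sch\"utzenberger \cite{ls}; see also \cite{reading}. These papers show that the completion is distributive exactly in the dissective types. (Completions of parabolic quotients in type A are described in \cite{gx}.) The closest work to ours, after \cite{anderson}, is \cite{kmm}. It determines the order relations among base elements with fixed descents, and gives examples of irregular behavior of suprema in types D, E, and F. Rank conditions for vexillary loci of type D appear in \cite{af}.

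Our method is to attach three rank functions to an even signed permutation, in such a way that any two of the inequalities ``rank $\geq k$'' imply the third. This was suggested by the interpretation in \cite{kmm} of the $\mathrm D_4$ example as three lines in a plane, and by the description of Bruhat order through ideals of preprojective algebras \cite{ort}. The proofs use neither. Their main input is Proctor's criterion for Bruhat order \cite{proctor}.

\medskip
\noindent
{\it Notation.}
We follow \cite[\S8.2]{bb}, and write $\bar\imath$ for $-i$. Until \S\ref{s.types}, $W$ is the group of type $\mathrm D_n$, with $n\geq4$. Its elements are the permutations $w$ of the nonzero integers such that $w(\bar\imath)=\bar{w(i)}$, $w(i)=i$ for $i>n$, and an even number of $w(1),\ldots,w(n)$ are negative. The simple reflections are $s_0,\ldots,s_{n-1}$. For $p\geq1$, $s_p$ is a right descent of $w$ if $w(p)>w(p+1)$, and $s_0$ is one if $w(1)+w(2)<0$. Left descents of $w$ are right descents of $w^{-1}$. The longest element is $w_\circ$.

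\section{Corners and the essential set}\label{s.def}

\subsection{Three rank functions}
For $p,q\geq0$, let $r_w(p,q)$ and $m_w(p,q)$ be the numbers $r$ and $m$ of the introduction, and let $\ee_w(p)$ be the sign of the product $w(1)\cdots w(p)$. A \define{position} is a pair $(p,q)$ of positive integers. When $w$ and a position are understood, we write $r$, $m$, $\ee$, and also
\[
 \mu=\min\{p,q\},\qquad \nu=n-p-q.
\]
If $m=0$, then
\begin{equation}\label{e.sign}
 \ee=(-1)^{r_w(0,q)-r_w(p,q)},
\end{equation}
so $\ee$ records the parity of $\dim(E_0\cap F_q)-\dim(E_p\cap F_q)$.

Let $T=\{\circ,+,-\}$; its elements will be called \define{types}. In $\mathbb Z^T$, write $\one=(1,1,1)$, and let $\one_\tau$ be the unit vector for $\tau\in T$. The \define{state} of $w$ at $(p,q)$ is
\begin{equation}\label{e.state}
 \rho_w(p,q)=(r_w^\circ,r_w^+,r_w^-)=
 \begin{cases}
 (r,\;r-m+1,\;r-m+1)&\text{if }m\geq1,\\
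 r\one+\one_\ee&\text{if }m=0.
 \end{cases}
\end{equation}
Its smallest coordinate always occurs at least twice. The state determines $r$, and also $r-m+1=\max\{r_w^+,r_w^-\}$. States are compared coordinatewise.

If $\max\{p,q\}\geq n$, then $r=0$ and $m=\mu$ for every $w$. For $p,q<n$, the values that occur are
\begin{equation}\label{e.range}
 0\leq m\leq\mu,\qquad 0\leq r\leq\nu+m,
\end{equation}
with both signs $\ee$ when $m=0$. Indeed, $\nu+m$ counts the $i$ with $p<i\leq n$ and $|w(i)|>q$. The signs of these entries, and that of $w(1)$ when $m=0$, can be chosen freely, since the sign of the entry $\pm1$ is available to correct the parity.

\begin{lemma}\label{l.bruhat}
We have $u\leq v$ in Bruhat order if and only if $\rho_u(p,q)\leq\rho_v(p,q)$ at every position.
\end{lemma}

\begin{proof}
In view of \eqref{e.sign}, Proctor's criterion \cite[Theorem~8.2.8]{bb} says that $u\leq v$ if and only if
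\begin{enumerate}
\item[(a)] $r_u\leq r_v$ and $r_u-m_u\leq r_v-m_v$ for all $p,q\geq0$; and
\item[(b)] there is no position with $m_u=m_v=0$, $r_u=r_v$, and $\ee_u\neq\ee_v$.
\end{enumerate}
(Condition (a) compares $u$ and $v$ as permutations of $\{\pm1,\ldots,\pm n\}$.) By \eqref{e.state}, conditions (a) and (b) at a given position are equivalent to $\rho_u\leq\rho_v$ there. It remains to deduce (a) when $pq=0$, in which case $m=0$. For $p,q\geq1$, separating the cases $m=0$ and $m=1$ gives
\[
 r_w(0,q)=r_w^-(1,q),\qquad r_w(p,0)=\max\{k\mid k\leq r_w^{(-1)^k}(p,1)\},
\]
where the second formula uses $(-1)^{r_w(p,0)}=\ee_w(p)$. Also $r_w(0,0)$ is even, so it equals $2\lceil r_w(0,1)/2\rceil$. All three expressions increase weakly with the states.
\end{proof}

\subsection{Diagrams}
Take an array with rows $\bar n,\ldots,\bar1,1,\ldots,n$ and columns $\bar n,\ldots,\bar1$, and put dots in the boxes $(w(i),i)$. As in \cite{anderson}, the \define{extended diagram} $D^+(w)$ consists of the boxes which are neither weakly below a dot in their column nor weakly to the right of a dot in their row. Mark the boxes $(\bar{w(i)},j)$ with $i\leq j$. The unmarked boxes of $D^+(w)$ form the \define{diagram}. They are the boxes $(w(j),\bar\imath)$ with $|j|<i$ and $w(i)+w(j)<0$, so there are $\ell(w)$ of them.

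A position $(p,q)$ is a \define{lower corner} of $w$ if
\[
 w(p+1)<\bar q\leq w(p)\quad\text{and}\quad w^{-1}(q+1)<\bar p\leq w^{-1}(q).
\]
This says that $(q,\bar{p+1})$ is a southeast corner of $D^+(w)$. It is an \define{upper corner} if
\[
 w(p+1)\leq q<w(p)\quad\text{and}\quad w^{-1}(q+1)\leq p<w^{-1}(q),
\]
where $w(p)$ is replaced by its absolute value if $p=1$, and $w^{-1}(q)$ is replaced by its absolute value if $q=1$. This says that $(\bar{q+1},\bar{p+1})$ is a southeast corner of $D^+(w)$, once the dot in column $\bar1$ (if $p=1$) and the dot in row $\pm1$ (if $q=1$) have been reflected into the upper half of the array. A position can be a corner of both kinds.

\begin{definition}\label{d.ess}
The \define{essential set} $\Ess(w)$ consists of all upper corners of $w$, together with all lower corners except those where
\begin{enumerate}
\item $m=0$; or
\item $m=1$, $w(p)=q$, and $p,q>1$.
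\end{enumerate}
\end{definition}

\begin{figure}[ht]
\[
\begin{array}{c|cccc}
 &\bar4&\bar3&\bar2&\bar1\\ \hline
\bar4&\square&\square&\bullet&\cdot\\
\bar3&\square&\boxtimes&\cdot&\boxtimes\\
\bar2&\bullet&\cdot&\cdot&\cdot\\
\bar1&\cdot&\square&\cdot&\boxtimes\\ \hline
1&\cdot&\square&\cdot&\bullet\\
2&\cdot&\boxtimes&\cdot&\cdot\\
3&\cdot&\bullet&\cdot&\cdot\\
4&\cdot&\cdot&\cdot&\cdot
\end{array}
\qquad\qquad
\begin{array}{c|cccc}
 &\bar4&\bar3&\bar2&\bar1\\ \hline
\bar4&\square&\square&\square&\bullet\\
\bar3&\square&\boxtimes&\boxtimes&\cdot\\
\bar2&\square&\square&\bullet&\cdot\\
\bar1&\boxtimes&\boxtimes&\cdot&\cdot\\ \hline
1&\bullet&\cdot&\cdot&\cdot\\
2&\cdot&\square&\cdot&\cdot\\
3&\cdot&\bullet&\cdot&\cdot\\
4&\cdot&\cdot&\cdot&\cdot
\end{array}
\]
\caption{Extended diagrams of $\bar1\;4\;\bar3\;2$ and $4\;2\;\bar3\;\bar1$. Marked boxes are drawn as $\boxtimes$.}\label{f.ex}
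\end{figure}

\begin{example}\label{ex.two}
See Figure~\ref{f.ex}. For $\bar1\;4\;\bar3\;2$, the position $(2,2)$ is both a lower and an upper corner, with $r=m=1$, and there are no other corners. The conditions of Theorem~A are $\dim(E_2\cap F_2)\geq1$ and $E_2\subseteq F_2^\perp$.

For $4\;2\;\bar3\;\bar1$, the upper corners are $(1,2)$ and $(2,1)$, both with $r=1$ and $m=0$. They give one component of each of the loci $E_1\subseteq F_2^\perp$ and $E_2\subseteq F_1^\perp$. The lower corner $(2,2)$ falls under exception (2).
\end{example}

\section{Minimal lists of rank conditions}\label{s.lists}

\subsection{Basic elements}
A \define{level} is a triple $\lambda=(k,p,q)$, where $k\in\mathbb Z$ and $(p,q)$ is a position. A \define{condition} is a quadruple $y=(k,p,q,\tau)$ with $\tau\in T$, and it \define{holds} for $v$ if $r_v^\tau(p,q)\geq k$. We call $y$ \define{basic} if $p,q<n$ and either
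\begin{itemize}
\item $\tau=\circ$, $\mu\geq2$, and $1\leq k\leq\nu+\mu$; or
\item $\tau=\pm$ and $2-\mu\leq k\leq\nu+1$.
\end{itemize}
For $k\leq0$ the two signs give the same condition, namely $r-m+1\geq k$, and we identify them. By \eqref{e.range}, the basic conditions are those which hold for some but not all elements of $W$, except that we have left out type $\circ$ when $\mu=1$. In that case $(k,p,q,\circ)$ is equivalent to the conjunction of $(k,p,q,+)$ and $(k,p,q,-)$.

The \define{basic element} $w(y)$ begins as follows, and continues with the remaining positive integers in increasing order. The sign of $\pm1$ is dictated by parity.

\begin{center}
\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|l|}\hline
 & $(r,m)$ & $w(k,p,q,\tau)$\\ \hline
$\tau=\circ$, $p\leq q$ & $(k,p)$ & $\pm1,2,\ldots,p,\ \bar{q+k},\ldots,\bar{q+1}$\\ \hline
$\tau=\circ$, $p>q$ & $(k,q)$ & $\pm1,2,\ldots,q,\ q+k+1,\ldots,p+k,\ \bar{q+k},\ldots,\bar{q+1}$\\ \hline
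$\tau=\pm$, $k\geq1$ & $(k-1,0)$ & $\tau(q+k),\ q+k+1,\ldots,q+k+p-1,$\\
 & & $\qquad\bar{q+k-1},\ldots,\bar{q+1},\ \pm1$\\ \hline
$\tau=\pm$, $k\leq0$ & $(0,1-k)$ & $1,\ldots,1-k,\ q+1,\ldots,p+q+k-1$\\ \hline
\end{tabular}
\end{center}

\begin{proposition}\label{p.basic}
A basic condition $y$ holds for $v$ if and only if $v\geq w(y)$.
\end{proposition}

The proof is in \S\ref{ss.cosets}. Geometrically, $\Omega_{w(k,p,q,\circ)}$ is the locus $\dim(E_p\cap F_q)\geq k$. The locus $\dim(E_p\cap F_q^\perp)\geq k+q-1$ is the union of $\Omega_{w(k,p,q,+)}$ and $\Omega_{w(k,p,q,-)}$. It is irreducible for $k\leq0$, and has two components for $k\geq1$.

\subsection{Blocks}
At a position with $m=1$, let $Z$ be the set consisting of
\[
 \ee_w(p)\ \text{ if $q>1$ and $|w^{-1}(q)|\leq p$},\qquad
 -\ee_w(p-1)\ \text{ if $p>1$ and $|w(p)|\leq q$}.
\]
If both clauses apply, then $|w(p)|=q$ because $m=1$, and the two signs differ exactly when $w(p)=q$. So $|Z|=2$ precisely in the situation of Definition~\ref{d.ess}(2).

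Each line of the following table which applies to a position $(p,q)$ defines a \define{block} of $w$. The block is the set of conditions $(k,p,q,\tau)$ with the indicated $k$ and types, and it comes with a \define{quota} $c$.

\begin{center}
\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|l|c|c|c|}\hline
 & corner at $(p,q)$ & $k$ & types & $c$\\ \hline
(I) & upper, $m=0$ & $r+1$ & $\ee$ & $1$\\ \hline
(II) & lower, $m\geq2$ & $r$ & $\circ$ & $1$\\ \hline
(III) & upper, $m\geq2$; or & $r-m+1$ & $+,-$ & $1$\\
 & upper and not lower, $m=1$ & & & \\ \hline
(IV) & essential lower, $m=1$ & $r$ & $T\setminus Z$, without $\circ$ if $\mu=1$ & $2-|Z|$\\ \hline
\end{tabular}
\end{center}

Different blocks lie at different levels. A set $Y$ of basic conditions, all holding for $w$, \define{defines} $w$ if $v\geq w$ whenever all conditions in $Y$ hold for $v$. Equivalently, $w=\sup\{w(y)\mid y\in Y\}$.

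\begin{theorem}\label{t.main}
The blocks of $w$ consist of basic conditions which hold for $w$. A set $Y$ of basic conditions holding for $w$ defines $w$ if and only if it contains at least the quota of members of each block. For a basic element $w(y)$, the only block is $\{y\}$.
\end{theorem}

We prove this in \S\ref{s.proof}, after drawing two consequences. The first recovers the base found in \cite{gk}, and turns Theorem~\ref{t.main} into Theorem~B.

\begin{corollary}\label{c.base}
The map $y\mapsto w(y)$ is a bijection from the basic conditions onto the base of $W$.
\end{corollary}

\begin{proof}
By Lemma~\ref{l.bruhat} and Proposition~\ref{p.basic}, each element is the supremum of the basic elements below it. So the base consists of basic elements. If $w(y)$ were a supremum of smaller elements, it would be a supremum of smaller basic elements. This is impossible, since every set defining $w(y)$ contains $y$. The map is injective because $\{y\}$ is the only block of $w(y)$.
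\end{proof}

For $\bar1\;4\;\bar3\;2$, there is a single block, of kind (IV), with three members and quota two. This is the example from \cite{kmm} mentioned in the introduction.

\begin{corollary}\label{c.rank}
The rank conditions attached to $\Ess(w)$ in Theorem~A define $\Omega_w$, and no proper subset of them does.
\end{corollary}

\begin{proof}
Suppose these rank conditions hold on the cell of $v$. We form a set $Y$ of basic conditions holding for both $v$ and $w$. At an essential lower corner, take $(r,p,q,\circ)$ if $\mu\geq2$, and take both $(r,p,q,\pm)$ if $\mu=1$. At an upper corner with $m=0$, take $(r+1,p,q,\ee)$. At any other upper corner, take $(r-m+1,p,q,\tau)$, with a sign $\tau$ for which it holds for $v$. A lower corner with $m=1$ is also an upper corner exactly when $\mu\geq2$ and $Z=\emptyset$. It follows that $Y$ meets every quota, so $v\geq w$.

Now form $Y$ in the same way for $v=w$, and delete the conditions coming from one corner. A quota is no longer met. Hence the remaining members of $Y$ hold for some $v'\not\geq w$, and they imply the rank conditions at all the other corners.
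\end{proof}

\begin{remark}
Each locus in Theorem~A is a union of Schubert varieties. When these loci are given their reduced structures, their intersection is reduced by Ramanathan's theorem \cite{ramanathan}, so it is $\Omega_w$ as a scheme. The same conditions define the degeneracy locus of two isotropic flags in an orthogonal bundle of rank $2n$, since such a locus is locally an inverse image of $\Omega_w$.
\end{remark}

\section{Proof of Theorem~\ref{t.main}}\label{s.proof}

The plan is to compare the conditions at one level with those forced by the four adjacent levels. For $\lambda=(k,p,q)$, put
\[
 S_w(\lambda)=\{\tau\in T\mid r_w^\tau(p,q)\geq k\}.
\]
Call a subset of $T$ \define{closed} (at $\lambda$) if it does not have exactly two elements and, when $\mu=1$, is not $\{\circ\}$. By \eqref{e.state}, $S_w(\lambda)$ is closed. Write $\langle A\rangle$ for the smallest closed set containing $A$. Define
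\[
 N_w(\lambda)=S_w(k,p+1,q)\cup S_w(k,p,q+1)\cup S_w(k+1,p-1,q)^*\cup S_w(k+1,p,q-1),
\]
where $*$ exchanges $+$ and $-$, the third term is omitted if $p=1$, and the fourth is omitted if $q=1$. Let $R_w(\lambda)=\langle N_w(\lambda)\rangle$. The sets $S_w$, $N_w$, and $R_w$ all increase weakly with $w$.

\subsection{Adjacent levels}

\begin{lemma}\label{l.local}
We have $R_w(\lambda)\subseteq S_w(\lambda)$. The inclusion is strict exactly at the levels of the blocks of $w$, where the pair $(R_w(\lambda),S_w(\lambda))$ is
\[
 \mathrm{(I)}\ (\emptyset,\{\ee\}),\qquad \mathrm{(II)}\ (\emptyset,\{\circ\}),\qquad \mathrm{(III)}\ (\{\circ\},T),\qquad \mathrm{(IV)}\ (Z,T).
\]
If a sign lies in $R_w(\lambda)$ but not in $N_w(\lambda)$, then $m=1$, $k=r$, and $\circ\in N_w(\lambda)$.
\end{lemma}

\begin{proof}
The set $N=N_w(\lambda)$ consists of the types $\tau$ such that one of the vectors
\[
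 \rho_w(p+1,q),\quad \rho_w(p,q+1),\quad \rho_w(p-1,q)^*-\one,\quad \rho_w(p,q-1)-\one
\]
has $\tau$-coordinate at least $k$. These vectors are governed, respectively, by the \emph{outer} entries $w(p+1)$, $w^{-1}(q+1)$ and the \emph{inner} entries $w(p)$, $w^{-1}(q)$. An inner entry with index $1$ is disregarded. Call an entry of $w$ \emph{high}, \emph{middle}, or \emph{low} according as it is greater than $q$, lies in $[\bar q,q]$, or is less than $\bar q$. For entries of $w^{-1}$, use $p$ in place of $q$.

Passing to the adjacent position across a high, middle, or low outer entry changes $(r,m)$ to $(r,m)$, $(r,m+1)$, or $(r-1,m)$, respectively. Across an inner entry, the new values are $(r,m)$, $(r,m-1)$, or $(r+1,m)$. Put $\rho=\rho_w(p,q)$ and $t=r-m+1$. Then \eqref{e.state} gives the following values for the four vectors.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|l|c|c|c|}\hline
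 &\text{high}&\text{middle}&\text{low}\\ \hline
m=0,\ \text{outer}&\rho&r\one&(r-1)\one+\one_\eta\\
m=0,\ \text{inner}&(r-1)\one+\one_\eta&\text{(impossible)}&\rho\\ \hline
m\geq1,\ \text{outer}&\rho&(r,t-1,t-1)&\rho-\one\\
m=1,\ \text{inner}&\rho-\one&\rho-\one+\one_\delta&\rho\\
m\geq2,\ \text{inner}&\rho-\one&(r-1,t,t)&\rho\\ \hline
\end{array}
\]
Here $\eta=-\ee$ and $\delta=-\ee_w(p-1)$ for an entry of $w$, while $\eta=\delta=\ee$ for an entry of $w^{-1}$. Every vector in the table is at most $\rho$. So $N\subseteq S_w(\lambda)$, and therefore $R_w(\lambda)\subseteq S_w(\lambda)$.

\emph{The case $m=0$.} If $k\leq r$, the two outer entries put both signs in $N$, so $R_w(\lambda)=T$. If $k>r+1$, then $S_w(\lambda)$ is empty. If $k=r+1$, then $S_w(\lambda)=\{\ee\}$, and $N$ is empty exactly when no outer entry is high and no inner entry is low. This says that $(p,q)$ is an upper corner. (When $p=1$ the inequality $|w(1)|>q$ is automatic, and likewise when $q=1$.)

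\emph{The case $m\geq2$.} All four vectors are at least $\rho-\one$, so $N=S_w(\lambda)$ unless $k=r$ or $k=t$. For $k=r$ we have $S_w(\lambda)=\{\circ\}$, and $N$ is empty exactly when both outer entries are low and neither inner entry is low. This is a lower corner. For $k=t$ we have $S_w(\lambda)=T$ and $\circ\in N$. Both signs lie in $N$, unless no outer entry is high and both inner entries are high. That is the case of an upper corner, and there $N=\{\circ\}$.

\emph{The case $m=1$.} Now $\rho=r\one$, and only $k=r$ needs attention; there $S_w(\lambda)=T$. If $p=1$, then $|w(1)|\leq q$, so the inequality on $w(1)$ holds for a lower corner and fails for an upper corner. The same applies if $q=1$. If an outer entry is high or an inner entry is low, then $N=T$ and $(p,q)$ is not a corner. Suppose otherwise. If both outer entries are low, then $(p,q)$ is a lower corner and $N=Z$. In this case $R_w(\lambda)\neq T$ exactly when $|Z|\leq1$, which is (IV). If some outer entry is middle, then $N=Z\cup\{\circ\}$. In this case $R_w(\lambda)\neq T$ exactly when $Z=\emptyset$ and $\mu\geq2$. This says that $(p,q)$ is an upper corner, and we are in (III).

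The last assertion can be read off from the three cases.
\end{proof}

The identity has no corners, so $R_w(\lambda)\supseteq R_{\id}(\lambda)=S_{\id}(\lambda)$. The members of a block therefore hold for $w$ and fail for the identity. Since type $\circ$ is not used when $\mu=1$, they are basic. More precisely, the block at level $\lambda$ is the set of basic conditions whose type lies in $S_w(\lambda)\setminus R_w(\lambda)$.

Given a set $Y$ of basic conditions holding for $w$, let $Y_\lambda$ be the set of types occurring in $Y$ at level $\lambda$. By Lemma~\ref{l.local}, $Y$ meets all the quotas if and only if
\begin{equation}\label{e.span}
 \langle R_w(\lambda)\cup Y_\lambda\rangle=S_w(\lambda)\quad\text{for every }\lambda.
\end{equation}

\begin{lemma}\label{l.witness}
If $v\not\geq w$, there is a level $\lambda$ with $S_v(\lambda)\supseteq R_w(\lambda)$ and $S_v(\lambda)\not\supseteq S_w(\lambda)$.
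\end{lemma}

\begin{proof}
The set of levels with $S_v(\lambda)\not\supseteq S_w(\lambda)$ is finite, and it is nonempty by Lemma~\ref{l.bruhat}. Choose one for which $2k+p+q$ is largest. This quantity is larger by one at each level in the definition of $N_w(\lambda)$. Hence $R_w(\lambda)\subseteq R_v(\lambda)\subseteq S_v(\lambda)$.
\end{proof}

This proves one direction of the criterion. If $Y$ satisfies \eqref{e.span} and holds for $v$, then any closed set $S_v(\lambda)$ containing $R_w(\lambda)$ also contains $S_w(\lambda)$, so $v\geq w$.

\subsection{Double cosets}\label{ss.cosets}
For $2\leq p<n$, let $W_{(p)}$ be generated by the simple reflections other than $s_p$. Let $W_{(1)}$ be generated by those other than $s_0$ and $s_1$. Thus $W_{(p)}$ permutes the indices greater than $p$, and acts on the first $p$ indices by even signed permutations. It follows that $\rho_w(p,q)$ is constant on each double coset $W_{(q)}wW_{(p)}$.

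\begin{lemma}\label{l.cosets}
Fix a position with $p,q<n$.
\begin{enumerate}
\item Suppose $x$ has no right descent in $W_{(p)}$ and no left descent in $W_{(q)}$. Then $x$ has no corner other than $(p,q)$, and $v\geq x$ if and only if $\rho_v(p,q)\geq\rho_x(p,q)$.
\item Suppose $u$ is the longest element of its double coset. Then $v\leq u$ if and only if $\rho_v(p,q)\leq\rho_u(p,q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A corner $(p',q')$ of $x$ gives the right descent $s_{p'}$ if $p'\geq2$. If $p'=1$, it gives $x(2)<|x(1)|$, so $s_0$ or $s_1$ is a right descent. Hence $p'=p$, and similarly $q'=q$. If $v\not\geq x$, the level provided by Lemma~\ref{l.witness} lies at a corner of $x$, so $\rho_v(p,q)\not\geq\rho_x(p,q)$. The converse is Lemma~\ref{l.bruhat}.

For (2), suppose $\rho_v(p,q)\leq\rho_u(p,q)$. By (1), the shortest element of the double coset of $v$ lies below $u$. The elements below $u$ form a union of double cosets, by the lifting property \cite[Proposition~2.2.7]{bb}. So $v\leq u$.
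\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.basic}]
From the table, $w(y)$ satisfies the hypothesis of Lemma~\ref{l.cosets}(1). Its state at $(p,q)$ is $(k,k-\mu+1,k-\mu+1)$ if $\tau=\circ$. For a sign $\tau$, it is $(k-1)\one+\one_\tau$ if $k\geq1$, and $(0,k,k)$ if $k\leq0$. By \eqref{e.state}, in each case this is the least state with $\tau$-coordinate at least $k$.
\end{proof}

\begin{lemma}\label{l.single}
Let $y$ be basic, with level $\lambda$, and let $x=w(y)$. Then $y$ is the only basic condition of level $\lambda$ holding for $x$, and $R_x(\lambda')=S_x(\lambda')$ for all $\lambda'\neq\lambda$. The only block of $x$ is $\{y\}$.
\end{lemma}

\begin{proof}
The first claim is visible from the states just listed. The only possible corner of $x$ is $(p,q)$. If $\tau=\circ$, then $m=\mu\geq2$, so an inner entry is middle and there is no upper corner. A block can then occur only at $r=k$. If $\tau$ is a sign and $k\geq1$, then $m=0$, and a block can occur only at $r+1=k$. If $k\leq0$, then $r=0$, so there is no lower corner, and a block can occur only at $r-m+1=k$. Finally, $x$ has a block, by Lemma~\ref{l.witness} with $v=\id$.
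\end{proof}

\subsection{Separating elements}\label{ss.sep}
Let $L_\lambda$ be the lattice of closed sets lying between $S_{\id}(\lambda)$ and $S_{w_\circ}(\lambda)$. It contains $R_w(\lambda)$ and $S_w(\lambda)$ for all $w$. It is a single point unless $p,q<n$, and then the states of $\id$ and $w_\circ$ are $(0,1-\mu,1-\mu)$ and $(\nu+\mu,\nu+1,\nu+1)$. So $L_\lambda$ is nontrivial in three ranges:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|}\hline
\text{range}&L_\lambda\\ \hline
1\leq k\leq\nu+1&\text{all closed sets}\\
2-\mu\leq k\leq\min\{0,\nu+1\}&\{\circ\}\subset T\\
\max\{1,\nu+2\}\leq k\leq\nu+\mu&\emptyset\subset\{\circ\}\\ \hline
\end{array}
\]
In each case $L_\lambda$ is modular, of height at most two. Its atoms correspond to the basic conditions of level $\lambda$. Every element is a join of atoms and an intersection of coatoms.

For a coatom $H$ of $L_\lambda$, there is a greatest state whose coordinates outside $H$ are all less than $k$. By \eqref{e.state} and \eqref{e.range}, it is
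\[
\begin{array}{ll}
 (k-1)\one+\one_\tau&\text{if }H=\{\tau\}\text{ for a sign }\tau,\\
 (k+\mu-2,\,k-1,\,k-1)&\text{if }H=\{\circ\},\\
 (k-1,\,\nu+1,\,\nu+1)&\text{if }H=\emptyset.
\end{array}
\]
Let $u(\lambda,H)$ be the longest element with this state. Lemma~\ref{l.cosets}(2) gives
\begin{equation}\label{e.cobasic}
 S_{u(\lambda,H)}(\lambda)=H,\qquad\text{and}\qquad v\leq u(\lambda,H)\iff S_v(\lambda)\subseteq H.
\end{equation}

\begin{lemma}\label{l.separate}
Let $H$ be a coatom of $L_\lambda$ containing $R_w(\lambda)$. Every basic condition which holds for $w$, and whose level is not $\lambda$, holds for $u(\lambda,H)$.
\end{lemma}

\begin{proof}
Let $y$ be such a condition, and let $x=w(y)$, so $x\leq w$. By Lemma~\ref{l.single},
\[
 S_x(\lambda)=R_x(\lambda)\subseteq R_w(\lambda)\subseteq H.
\]
Hence $x\leq u(\lambda,H)$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{t.main}]
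It remains to show that \eqref{e.span} is necessary. Suppose it fails at $\lambda$. Then some coatom $H$ of $L_\lambda$ contains $\langle R_w(\lambda)\cup Y_\lambda\rangle$ and does not contain $S_w(\lambda)$. By \eqref{e.cobasic}, the element $u=u(\lambda,H)$ is not above $w$, and the members of $Y$ of level $\lambda$ hold for $u$. The other members hold for $u$ by Lemma~\ref{l.separate}. So $Y$ does not define $w$.
\end{proof}

\section{Maximal basic elements}\label{s.max}

In types A and B, the essential conditions are exactly the maximal basic elements below $w$. Here is the corresponding statement in type D.

\begin{theorem}\label{t.max}
Let $y=(k,p,q,\tau)$ be a basic condition holding for $w$, with level $\lambda$. Then $w(y)$ is maximal among the basic elements below $w$ if and only if either $y$ lies in a block of $w$, or else $\mu\geq2$, $m=1$, $k=r\geq1$, and one of the following holds:
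\begin{enumerate}
\item[(a)] $\tau$ is a sign and $N_w(\lambda)=\{\circ,-\tau\}$;
\item[(b)] $\tau=\circ$, $w(p+1)<\bar q$, $w^{-1}(q+1)<\bar p$, and moreover $w(p)\geq\bar q$ unless $p=2$, and $w^{-1}(q)\geq\bar p$ unless $q=2$.
\end{enumerate}
\end{theorem}

\begin{proof}
We need one observation about the table of basic elements:
\begin{equation}\label{e.star}
 \text{if $x$ is basic, $\mu\geq2$, and $r_x(p,q)\geq1$, then $m_x(p,q)\neq1$.}
\end{equation}
Indeed, in the first two lines of the table $x$ begins $\pm1,2$, so $m_x\geq2$. In the third line, an entry counted by $r_x(p,q)$ is preceded only by entries of larger absolute value, so $m_x=0$. In the fourth line $x$ has no negative entries.

Suppose that $w(y)<x\leq w$ with $x$ basic. By Lemma~\ref{l.single}, the level of $x$ is not $\lambda$, and so
\[
 \tau\in S_x(\lambda)=R_x(\lambda)\subseteq R_w(\lambda).
\]
Thus $y$ is not in a block. In case (a), we have $N_x(\lambda)\subseteq\{\circ,-\tau\}$ and $\tau\in\langle N_x(\lambda)\rangle$, which forces $S_x(\lambda)=T$. Since $x\leq w$, it follows that $\rho_x(p,q)=k\one$, contrary to \eqref{e.star}. In case (b), we have $r_x(p,q)=k$ and $m_x\geq m_w=1$, so $m_x\geq2$ by \eqref{e.star}. Each inequality in (b) says that an adjacent condition of type $\circ$ fails for $w$. It then fails for $x$, so $x$ satisfies the same inequalities. If $p=2$, then $m_x\geq2$ gives $|x(p)|\leq q$, and likewise if $q=2$. So $(p,q)$ is a lower corner of $x$, and $R_x(\lambda)=\emptyset$, a contradiction. All the elements listed are therefore maximal.

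Conversely, suppose $w(y)$ is maximal and $y$ is not in a block, so $\tau\in R_w(\lambda)$. Each adjacent condition which would put $\tau$ in $N_w(\lambda)$ implies $y$, by Lemma~\ref{l.local}. If it holds for $w$, then it is basic unless it has type $\circ$ and one of its position coordinates is $1$. By maximality, no basic condition of this kind holds for $w$.

Let $\tau$ be a sign. Then $\tau\notin N_w(\lambda)$, so Lemma~\ref{l.local} gives $m=1$, $k=r$, and $\circ\in N_w(\lambda)$. Since $N_w(\lambda)\neq T$, an outer entry is middle. At the corresponding adjacent position $(p',q')$ we have $m_w=2$, so $p',q'\geq2$, and $(k,p',q',\circ)$ holds for $w$. If $\mu=1$, then $k\geq1$, so this condition is basic; it implies $(k,p,q,\circ)$ and hence $y$, contradicting maximality. So $\mu\geq2$ and $N_w(\lambda)=\{\circ,-\tau\}$. We cannot have $k\leq0$, since the two signs would then give the same condition. This is (a).

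Let $\tau=\circ$. The failure of the adjacent basic conditions gives $k=r$ and the inequalities in (b). If $m=0$, then $(k+1,p,q,\ee)$ is a basic condition which holds for $w$ and implies $y$, contradicting maximality. If $m\geq2$, then $(p,q)$ is a lower corner, as above, and $y$ is in a block. So $m=1$.
\end{proof}

For instance, $w(1,2,2,\circ)=\bar1\;2\;\bar3\;4$ is maximal below $4\;2\;\bar3\;\bar1$, although it occurs in no minimal list (Example~\ref{ex.two}).

In \cite[\S3]{kmm} it is asked whether $w$ is always the supremum of those maximal base elements below $w$ whose left and right descents are also descents of $w$. This was checked there for $\mathrm D_6$ and in all ranks below six. It holds for every $\mathrm D_n$.

\begin{corollary}\label{c.descents}
Every member of a minimal list for $w$ is a maximal base element below $w$, and its left and right descents are descents of $w$.
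\end{corollary}

\begin{proof}
Let $x=w(y)$, with $y=(k,p,q,\tau)$ in a block. Maximality is part of Theorem~\ref{t.max}. If $p\geq2$, the only right descent of $x$ is $s_p$, and this is a descent of $w$ because $(p,q)$ is a corner. Let $p=1$. If $m_w=1$, we have a lower corner, so $w(2)<\bar q\leq-|w(1)|$, and both $s_0$ and $s_1$ are descents of $w$. If $m_w=0$, then $x(1)$ and $w(1)$ both have sign $\tau$, and $w(2)<|w(1)|$, while $|x(2)|<|x(1)|$. The only right descent of $x$ is then $s_1$ if $\tau=+$ and $s_0$ if $\tau=-$, and it is a descent of $w$. For left descents, apply the Bruhat automorphism $w\mapsto w^{-1}$.
\end{proof}

The essential set of \cite{rwy} is the set of minimal elements not below a given element. For $ww_\circ$, it is obtained by multiplying the following elements on the right by $w_\circ$.

\begin{proposition}\label{p.rwy}
The maximal elements of $\{v\mid v\not\geq w\}$ are the $u(\lambda,H)$, where $\lambda$ is the level of a block of $w$, and $H$ is a coatom of $L_\lambda$ containing $R_w(\lambda)$ but not $S_w(\lambda)$. These elements are distinct.
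\end{proposition}

\begin{proof}
If $v\not\geq w$, take $\lambda$ as in Lemma~\ref{l.witness}, and a coatom $H$ containing $S_v(\lambda)$ but not $S_w(\lambda)$. Then $v\leq u(\lambda,H)$ and $u(\lambda,H)\not\geq w$. Conversely, let $u=u(\lambda,H)$ be as in the statement. By Lemma~\ref{l.separate}, $\lambda$ is the only level at which a basic condition holding for $w$ fails for $u$. So $u$ determines $\lambda$, and also $H=S_u(\lambda)$. If $v>u$, then $S_v(\lambda)$ is the top element of $L_\lambda$ by \eqref{e.cobasic}, and hence $v\geq w$.
\end{proof}

\section{Other finite Coxeter groups}\label{s.types}

The MacNeille completion of a finite poset is characterized as a lattice containing the poset, in which every element is both a join and a meet of elements of the poset. Its join-irreducible elements form the base, and it preserves all existing suprema (see \cite{reading}).

\begin{theorem}\label{t.types}
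For an irreducible finite Coxeter group, statements \textup{(1)}, \textup{(2)}, and \textup{(3)} of Theorem~C are equivalent. In types $\mathrm E_6$, $\mathrm E_7$, and $\mathrm E_8$, some element has minimal lists of sizes two and three.
\end{theorem}

The Kurosh--Ore theorem \cite[Chapter~III]{birkhoff} concerns two irredundant expressions of an element of a modular lattice as a join of join-irreducibles. It says that they have the same number of terms, and that any term of one can be replaced by a suitable term of the other. Thus (2) implies (1). In types A, B, H, and $\mathrm I_2(m)$, the completion is distributive \cite{ls,gk,reading}. It remains to prove (2) in type D, and to disprove (1) in types E and F.

\subsection{Type D}
By Lemma~\ref{l.bruhat}, the map $w\mapsto S_w$ embeds $W$ in the finite modular lattice $\Pi=\prod_\lambda L_\lambda$. Let $\mathcal J$ be the set of $G\in\Pi$ such that $G\geq S_{w(y)}$ for every basic $y=(\lambda,\tau)$ with $\tau\in G(\lambda)$. Let $\mathcal M$ be the set of $G\in\Pi$ such that $G\leq S_{u(\lambda,H)}$ for every coatom $H\supseteq G(\lambda)$.

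Both sets contain $W$, by Proposition~\ref{p.basic} and \eqref{e.cobasic}. The set $\mathcal J$ is closed under meets, and $\mathcal M$ is closed under joins. Since each element of $L_\lambda$ is a join of atoms, each element of $\mathcal J$ is a join of elements of $W$; hence $\mathcal J\subseteq\mathcal M$. Dually, each element of $\mathcal M$ is a meet of elements of $W$, and $\mathcal M\subseteq\mathcal J$. So $\mathcal J=\mathcal M$ is a sublattice of $\Pi$, and it is the MacNeille completion of $W$. In particular, the completion is modular.

\subsection{Types $\mathrm F_4$ and $\mathrm E_6$}
We use the Bourbaki numbering. Let $s=s_2$ in type $\mathrm F_4$ and $s=s_4$ in type $\mathrm E_6$. Let $\omega$ be the corresponding fundamental weight, and let $W_J$ be generated by the other simple reflections. Write $P$ for the set of shortest representatives of $W_J\backslash W/W_J$, and $v^\flat\in P$ for the representative of $v$. The map $v\mapsto v\omega$ identifies $P$ with the $W_J$-dominant weights in $W\omega$. The \define{depth} $d(v)$ is the coefficient of $\alpha_s$ in $\omega-v\omega$. We use three facts.

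\begin{enumerate}
\item[(P1)] For $x\in P$, the lifting property shows that $x\leq v$ if and only if $x\leq v^\flat$. So suprema of subsets of $P$ can be computed in $P$. Moreover, $x$ lies in the base if some $z\in P$ with $z\not\geq x$ is above all elements of $P$ strictly below $x$. Indeed, the longest element of $W_JzW_J$ is then above every $v<x$, but not above $x$.

\item[(P2)] Depth increases weakly on $W$ and strictly on $P$. Indeed, a step $v<s_\beta v$ subtracts a nonnegative multiple of the positive root $\beta$ from $v\omega$. If the depth does not change, neither does the $W_J$-orbit.

\item[(P3)] Since $w_\circ\omega=-\omega$, the map $v\mapsto(vw_\circ)^\flat$ is an order-reversing involution of $P$. It sends depth $d$ to depth $12-d$, and it preserves the size of $W_Jv\omega$.
\end{enumerate}

Tables~\ref{tb.F} and \ref{tb.E} list the elements of $P$ of depth at most six, with weights in the basis of fundamental weights. To check a line, apply the letters to $\omega$ from right to left: each acts on a positive coordinate, and the result is $W_J$-dominant. The tables are complete by (P3), because the orbit sizes account for all of $W\omega$. The counts are $96=2\cdot42+12$ for $\mathrm F_4$ and $720=2\cdot318+84$ for $\mathrm E_6$.

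\begin{table}[ht]
\[
\begin{array}{|r@{\;}l|c|c|c|}\hline
 &v&v\omega&d(v)&|W_Jv\omega|\\ \hline
 &\id&(0,1,0,0)&0&1\\
 &2&(1,\bar1,2,0)&1&6\\
 &232&(2,\bar1,0,2)&2&6\\
z=&2132&(1,\bar2,2,2)&3&12\\
a=&234232&(3,\bar1,0,0)&3&2\\
f=&2132132&(0,\bar1,0,4)&4&3\\
g=&2342132&(3,\bar2,0,2)&5&6\\
h=&2134232&(1,\bar3,4,0)&5&6\\
w=&21342132&(2,\bar3,2,2)&6&12\\ \hline
\end{array}
\]
\caption{Type $\mathrm F_4$.}\label{tb.F}
\end{table}

\begin{table}[ht]
\[
\begin{array}{|r@{\;}l|c|c|c|}\hline
 &v&v\omega&d(v)&|W_Jv\omega|\\ \hline
 &\id&(0,0,0,1,0,0)&0&1\\
 &4&(0,1,1,\bar1,1,0)&1&18\\
 &4\,35\,4&(1,2,0,\bar1,0,1)&2&18\\
 &4\,25\,4\ \dagger&(0,0,2,\bar1,0,1)&2&9\\
z=&4\,235\,4&(1,1,1,\bar2,1,1)&3&72\\
a=&4\,35\,16\,4\,35\,4&(0,3,0,\bar1,0,0)&3&2\\
f=&4\,235\,4\,235\,4&(2,0,0,\bar1,0,2)&4&9\\
x=&4\,35\,6\,4\,25\,4\ \dagger&(2,2,0,\bar2,1,0)&4&18\\
 &4\,25\,6\,4\,35\,4\ \dagger&(1,0,2,\bar2,1,0)&4&18\\
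g=&4\,35\,16\,4\,235\,4&(1,3,0,\bar2,0,1)&5&18\\
h=&4\,235\,16\,4\,35\,4&(0,1,2,\bar3,2,0)&5&18\\
 &4\,235\,6\,4\,235\,4\ \dagger&(2,1,1,\bar2,0,1)&5&36\\
w=&4\,235\,16\,4\,235\,4&(1,2,1,\bar3,1,1)&6&72\\
b=&4\,25\,6\,4\,35\,1\,4\,23\,4\ \dagger&(0,0,3,\bar2,0,0)&6&3\\
 &4\,235\,6\,4\,235\,6\,4\,235\,4\ \dagger&(3,0,0,\bar1,0,0)&6&3\\ \hline
\end{array}
\]
\caption{Type $\mathrm E_6$. Adjacent letters in a group commute. A line marked $\dagger$ also stands for its image $v'$ under the symmetry $1\leftrightarrow6$, $3\leftrightarrow5$.}\label{tb.E}
\end{table}

In both tables, every word of depth at most five is a subword of the word for $w$. The involution in (P3) fixes $w$, since no other element of depth six has the same orbit size. Therefore
\begin{equation}\label{e.deep}
 \text{every element of $P$ of depth at least seven lies above $w$.}
\end{equation}

\medskip
\noindent\emph{Type $\mathrm F_4$.}
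The elements $f$, $g$, $h$ have the same length, so they are pairwise incomparable. The element $a$ lies below $g$ and $h$, but not below $f$, which does not involve $s_4$. All four are in the base, by (P1) and (P2): use $z$ for $a$ and for $f$, use $h$ for $g$, and use $g$ for $h$. By \eqref{e.deep} and the table, both $\{a,f\}$ and $\{g,h\}$ are minimal lists for $w$. But $\{a,g\}$ and $\{a,h\}$ have suprema $g$ and $h$. So $f$ cannot be exchanged for a member of $\{g,h\}$, and (1) fails.

\medskip
\noindent\emph{Type $\mathrm E_6$.}
We claim that if $v\in P$ lies above $f$ and involves both $s_1$ and $s_6$, then $v\geq w$. By \eqref{e.deep} and (P2), it is enough to show that $f$ is not below $g$, $h$, $b$, or $b'$. The element $f$ has length nine and involves neither $s_1$ nor $s_6$. Deleting the letters $1$ and $6$ from $g$ or $h$ leaves only eight letters. Deleting them from $b$ leaves
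\[
 4\,25\,4\,35\,4\,23\,4.
\]
The largest element represented by a subword of this word is its Demazure product. Its action on $\omega$ is found by applying the letters from right to left, skipping each letter whose coordinate is not positive. The result is $(1,\bar1,1,0,\bar1,2)$, of depth three. Since $d(f)=4$, we have $f\not\leq b$, and $f\not\leq b'$ by symmetry. This proves the claim.

The elements $a$, $f$, $x$, $x'$ are in the base, by (P1) applied with $z$. Indeed, an element of $P$ strictly below one of them has depth at most three. It is not $a$, because none of $f$, $x$, $x'$ involves both $s_1$ and $s_6$. So it lies below $z$.

By the claim,
\[
 w=\sup\{a,f\}=\sup\{f,x,x'\}.
\]
The first list is clearly minimal. So is the second: the pairs $\{f,x\}$ and $\{f,x'\}$ lie in proper parabolic subgroups, while $x,x'\leq g<w$. Thus $w$ has minimal lists of sizes two and three.

\subsection{Types $\mathrm E_7$ and $\mathrm E_8$}
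Let $W_K\subset W$ be the standard parabolic subgroup of type $\mathrm E_6$. It is a lower order ideal in $W$. For each $v\in W$, there is a greatest element of $W_K$ below $v$, namely the Demazure product of the letters from $K$ in a reduced word for $v$. It follows that a subset of $W_K$ has a given element of $W_K$ as its supremum in $W$ if and only if it does so in $W_K$. Hence the base of $W_K$ is contained in that of $W$, and the two lists above remain minimal lists in $W$. This completes the proof of Theorem~\ref{t.types}. \qed

\end{document}
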